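\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[The affine center at a non-critical level]{The center of a modular affine Kac--Moody algebra at a non-critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

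\begin{abstract}
Veldkamp's theorem has a known analogue for affine Kac--Moody algebras in characteristic $p$ at the critical level. We determine the full center of the affine vertex algebra at every other level, for $p$ greater than the Coxeter number. It is a free module of infinite rank over the $p$-center. It is generated by the $p$-center and the Harish-Chandra center precisely when the level lies outside the prime field.

As an application, we determine the center of the completed enveloping algebra at these levels.
\end{abstract}

\maketitle

\section{Introduction}

By Veldkamp's theorem \cite{V}, the center of the enveloping algebra of a semi-simple Lie algebra in characteristic $p$ is generated by the $p$-center and the Harish-Chandra center. This paper concerns the corresponding problem for affine Kac--Moody algebras.

Let $G$ be a simply connected simple algebraic group of rank $\ell$ over an algebraically closed field $\kk$, with Lie algebra $\g$. Throughout, the characteristic $p$ of $\kk$ is greater than the Coxeter number of $G$. Let $(\,,)$ be the normalized invariant form and $h^\vee$ the dual Coxeter number. For $\kappa\in\kk$, let $U$ be the enveloping algebra of the central extension of $\g((t))$ in which the elements $x_n=xt^n$ satisfy
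$$[x_m,y_n]=[x,y]_{m+n}+m(\kappa-h^\vee)(x,y)\delta_{m,-n}.$$
Thus $\kappa=0$ is the critical level. The affine vertex algebra $V=U/U\g[[t]]$ has center $Z=V^{\g[[t]]}$. Two subalgebras of $Z$ are evident. One is the $p$-center $Z_p$, generated by the images of the central elements
$$\iota(x_n)=x_n^p-(x^{[p]})_{pn}\in U.$$
The other is the Harish-Chandra center $Z_{\HC}=V^{G[[t]]}$.

In characteristic $0$ the center is trivial for $\kappa\neq0$, and for $\kappa=0$ it was found by Feigin and Frenkel \cite{FF}. The problem of describing it in characteristic $p$ goes back to Arakawa and Wang \cite{AW}, who introduced $Z_p$. For $\kappa=0$, Arakawa, Topley and Villarreal \cite{ATV} proved, under restrictions on $p$, that $Z_p$ and $Z_{\HC}$ generate $Z$. For $\kappa\neq0$, Dhillon and Losev \cite{DL} recently determined the subalgebra $Z_{\HC}$. To our knowledge the whole of $Z$ has remained unknown for $\kappa\neq 0$. Our main result determines it.

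For the PBW filtration, $S=\Gr V$ is the algebra of polynomial functions on the space of arcs $\xi(u)\in\g^*[[u]]$. Choose homogeneous generators $P_1,\dots,P_\ell$ of $\Sym(\g)^G$ defined over $\Fp$, of degrees $d_1,\dots,d_\ell$. The differential $d_\xi P_j$ is an element of $\g$, so
$$Q_j(\xi)=\xi\big((d_\xi P_j)^{[p]}\big)$$
is an invariant polynomial, of degree $D_j=p(d_j-1)+1$. For $n\geq0$, let $q_{j,n}\in S$ be the coefficient of $u^{pn+p-1}$ in $Q_j(\xi(u))$. We write $\partial^{(n)}$ for the divided powers of the translation operator of a vertex algebra.

\begin{theorem}\label{center}
Let $\kappa\neq0$. There are vectors $z_1,\dots,z_\ell\in Z$, of conformal weights $pd_j$, such that $\partial^{(pn)}z_j$ has symbol $q_{j,n}$. We have
$$\Gr Z=S^p[q_{j,n}: 1\leq j\leq \ell,\ n\geq0],$$
and $Z$ is a free $Z_p$-module with a basis consisting of the finite products
$$\prod_{j,n}(\partial^{(pn)}z_j)^{\alpha_{j,n}},\qquad 0\leq\alpha_{j,n}<p.$$
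Moreover:
\begin{enumerate}
\item[(a)] if $\kappa\notin\Fp$, then $Z\cong Z_p\otimes_{Z_p\cap Z_{\HC}}Z_{\HC}$;
\item[(b)] if $\kappa\in\Fp^\times$, then $Z_{\HC}\subset Z_p$, so $Z_p$ and $Z_{\HC}$ do not generate $Z$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\g=\mathfrak{sl}_2$, the polynomial $Q_1$ is a multiple of $P_1^{(p+1)/2}$. Let $\Omega$ be the quadratic Segal--Sugawara vector. The proof shows that $z_1$ is congruent to $(\Omega_{(-1)})^p\vac$ modulo $Z_p$. So at every non-critical level this vector and $Z_p$ generate $Z$ as a vertex algebra.
\end{remark}

The proof of Theorem \ref{center} rests on the idea behind Tikaradze's generalization of Veldkamp's theorem \cite{T}; see also Skryabin \cite{S}. If one adjoins to the $p$-th powers some functions whose differentials are independent outside codimension $2$, the result is a normal complete intersection. A candidate for $\Gr Z$ of this kind need only be compared with $\Gr Z$ at the generic point. In \cite{T} the functions are reductions of invariants from characteristic $0$. Here the center in characteristic $0$ is trivial, and the $q_{j,n}$, whose degrees grow with $p$, take their place.

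To lift the $q_{j,n}$ to $Z$ we regard $\kappa$ as a variable. We compare two central lifts of $P_j^p$, one in $Z_p$ and one in $Z_{\HC}$. Their difference is divisible by $\kappa^{p-1}-1$, and the quotient is $z_j$. We prove the facts about $Z_{\HC}$ that we need, but in view of \cite{DL} we claim no novelty for statements about $Z_{\HC}$ alone.

Next we turn to the completed enveloping algebra
$$\widehat U=\varprojlim_s V^{[s]},\qquad V^{[s]}=U/U\,t^{ps}\g[[t]]\quad(s\geq0).$$
Let $Z^{[s]}$ be the image of its center in $V^{[s]}$. This is a quotient ring of $Z(\widehat U)$, and $Z(\widehat U)=\varprojlim Z^{[s]}$. For $n\in\mathbb{Z}$, let $z_{j,n}\in Z(\widehat U)$ be the coefficient of $u^{pn}$ in the field $Y(z_j,u)$.

\begin{theorem}\label{env}
Let $\kappa\neq0$. Then $Z(\widehat U)$ is topologically generated by the elements $\iota(x_n)$ and $z_{j,n}$. More precisely, the $\iota(x_n)$, with $n<ps$ and $x$ in a basis of $\g$, freely generate a polynomial subalgebra of $Z^{[s]}$. Over this subalgebra $Z^{[s]}$ is free, with a basis consisting of the monomials in the $z_{j,n}$, $n\geq-sD_j$, with exponents less than $p$. The remaining $z_{j,n}$ vanish in $Z^{[s]}$.
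\end{theorem}

\section{The Wakimoto realization}

In this section we collect what we need about free fields and the $p$-center. Except in Lemma \ref{HC}, $\kappa$ may be either an element of $\kk$ or a variable. In the second case all algebras are taken over $\kk[\kappa]$.

Fix a Borel subgroup $TN$, let $\h$ and $\n$ be the Lie algebras of $T$ and $N$, and let $W$ be the Weyl group. Fix a Chevalley basis $e_\alpha,h_i$, and put $e_i=e_{\alpha_i}$, $f_i=e_{-\alpha_i}$. Under our assumption on $p$, the form $(\,,)$ is nondegenerate, $p$ does not divide $|W|$, and $\Sym(\g)^G\cong\Sym(\h)^W$. The map
$$P=(P_1,\dots,P_\ell):\g^*\to\mathbb{A}^\ell$$
is flat with irreducible fibers, and it is smooth outside a subset of codimension $\geq2$. The Jacobian of $P|_{\h^*}$ is a nonzero multiple of the product $\Delta$ of the positive coroots. See \cite{V}, \cite[Section 7]{J}, \cite{R}.

We call an arc in $\h^*[[u]]$ \emph{regular} if $\Delta$ does not vanish at its constant term. The $G[[u]]$-conjugates of regular arcs are dense in $\g^*[[u]]$. In particular, an invariant element of $S$ is determined by its restriction to $\h^*[[u]]$. At a regular arc $\xi$ we have
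\begin{equation}\label{tangent}
\g^*[[u]]=\h^*[[u]]\oplus\g[[u]]\cdot\xi .
\end{equation}

Let $I$ be empty or consist of one simple root $\alpha_i$. Let $L_IN_I$ be the corresponding parabolic subgroup, and $\lv_I$ the Lie algebra of $L_I$. The Grothendieck--Springer map of the opposite parabolic, restricted to the part over the big cell, is a map
$$\mu_I:X_I=T^*N_I\times\lv_I^*\to\g^*.$$
Let $M_I$ be the $\beta\gamma$-system attached to the exponential coordinates on $N_I$. It is the polynomial ring in $a_{\alpha,n}$ $(n<0)$ and $a^*_{\alpha,n}$ $(n\leq0)$, where $\alpha$ runs over the roots of $N_I$. The modes satisfy $[a_{\alpha,m},a^*_{\alpha,n}]=\delta_{m,-n}$. Let $V(\lv_I)$ be the affine vertex algebra of $\lv_I$ whose level exceeds the critical level of $\lv_I$ by $\kappa(\,,)$.

For empty $I$ we drop the subscript and write $\pi=V(\h)$. This Heisenberg vertex algebra has modes $b_n(h)$, with
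$$[b_m(h),b_n(h')]=m\kappa(h,h')\delta_{m,-n}.$$
For $I=\{\alpha_i\}$ we use the subscript $i$. Filter $M_I\otimes V(\lv_I)$ by giving degree $0$ to the $a^*$ and degree $1$ to the other generators. The associated graded algebra consists of the functions on the arc space $JX_I$.

The next statement is the modular form of the Wakimoto--Feigin--Frenkel homomorphism; compare \cite{AW}.

\begin{prop}\label{wak}
There are embeddings $w_I:V\to M_I\otimes V(\lv_I)$ that preserve conformal weights and $T$-weights, such that $\Gr w_I$ is the pullback along $\mu_I$. The embedding $w$ factors as
$$V\xrightarrow{w_i}M_i\otimes V(\lv_i)\hookrightarrow M\otimes\pi,$$
where the second map comes from the Wakimoto realization of $V(\lv_i)$.

The groups $N[[t]]$ and $T[[t]]$ act on $M\otimes\pi$, and $w$ is equivariant. The first group acts only on $M$, by translations on $\Gr M$. The element $\alpha_i^\vee(f)$ of the second acts on $\pi$ by adding $\kappa(h_i,h)f'(u)/f(u)$ to the field $b(h)(u)$.
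\end{prop}

\begin{proof}
Over $\mathbb{C}$ and at any level, $w_I$ is constructed in \cite[Sections 6.2, 6.3]{F}. It sends $x_{-1}\vac$ to $\mu_I^*(x)+\omega_x$. Here $\omega_x$ is a $1$-form on $N_I$, written in the variables $a^*_{\alpha,0}$ and $a^*_{\alpha,-1}$.

The $T$-weight of a nonzero $1$-form on $N_I$ is the negative of a nonempty sum of roots of $N_I$. Hence $\omega_x=0$ for $x$ in the parabolic subalgebra, and $\omega_{f_j}$ is a multiple of $a^*_{\alpha_j,-1}$ for $\alpha_j\notin I$. The multiple is determined by the relation
$$e_{j,1}f_{j,-1}\vac=(\kappa-h^\vee)(e_j,f_j)\vac,$$
so it lies in $\mathbb{Z}_{(p)}[\kappa]$. The $e_j,f_j$ generate $\g$ over $\mathbb{Z}_{(p)}$. It follows that $w_I$ is the only homomorphism of this shape, and that it is defined over $\mathbb{Z}_{(p)}[\kappa]$.

The algebra $M$ does not depend on the choice of $T$-homogeneous coordinates on $N$. Indeed, write a second set of coordinates, and their partial derivatives, in terms of $a^*_{\alpha,0}$ and $a_{\alpha,-1}$. The only possible deviations from the $\beta\gamma$-relations are functions and $1$-forms of weight $\alpha+\beta$ with $\alpha,\beta>0$, and these vanish. The resulting homomorphism is bijective on associated graded algebras.

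Apply this to the decomposition of $N$ into $N_i$ and the root subgroup of $\alpha_i$. It identifies the composite in the statement with a homomorphism of the same shape as $w$, hence with $w$. All these maps remain injective modulo $p$, since $X\to X_i\to\g^*$ are generically \'etale.

Finally, consider the operators $\exp(c\,e_{\alpha,n})$ with $\alpha>0$, $n\geq0$, and $\exp(-\sum_{r\geq1}c^rh_{i,nr}/r)$ with $n\geq1$. In characteristic $0$ they commute with $w$. The integral form of $M\otimes\pi$ is generated by the fields $e_\beta(u)$ for $\beta>0$, the functions of $a^*(u)$, and the fields $b(h)(u)$.

Conjugation by the first operator acts on the first two kinds of fields through the element $\exp(cu^ne_\alpha)$ of $N$, and fixes the third kind. Conjugation by the second operator multiplies a field of the first two kinds, of weight $\beta$, by $(1-cu^n)^{\beta(h_i)}$. It shifts $b(h)(u)$ as stated, with $f=1-cu^n$. So these operators preserve the integral form. Together with $T$, their reductions give the required actions.
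\end{proof}

Reduction to the Levi subalgebras $\lv_i$ is a standard step in the proof of the Feigin--Frenkel theorem \cite{F}. We use it in the following form, which comes from extension across codimension $2$.

\begin{lemma}\label{intersection}
Inside $M\otimes\pi$ we have $w(V)=\bigcap_i M_i\otimes V(\lv_i)$.
\end{lemma}

\begin{proof}
By induction on the filtration degree, it suffices to prove that $\bigcap_i\kk[JX_i]=\kk[J\g^*]$.

Generically, $X\to\g^*$ is a Galois cover with group $W$, and $X_i$ is the quotient of $X$ by the reflection $s_i$. Arc spaces commute with \'etale base change. So an element of the intersection is $W$-invariant, and is a rational function on $J\g^*$. It is regular at every arc whose constant term lies in the image of the \'etale locus of some $\mu_i$. By normality, it remains to show that these open images together meet every prime divisor $E\subset\g^*$.

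If $E$ is a component of the discriminant, it contains a general point $\xi$ of the wall of some $\alpha_i$ in $\h^*$. The stabilizer of $\xi$ is $L_i$, so $\mu_i$ is \'etale at $(0,\xi)$.

Otherwise the general point of $E$ is regular semi-simple. Choose a divisor above $E$ in the full Grothendieck--Springer variety. Its generic point lies over a Bruhat cell of codimension $\leq1$. Each such cell maps to the big cell of the partial flag variety of some $\alpha_i$. So the generic point of $E$ has a preimage in $X_i$, and $\mu_i$ is \'etale there.
\end{proof}

Let $v_s$ be the generator of $V^{[s]}$. The algebra $\Gr V^{[s]}$ consists of functions on $u^{-ps}\g^*[[u]]$. We identify it with $S$ through multiplication by $u^{ps}$. Define the Heisenberg module $\pi^{[s]}$ and its generator $v'_s$ in the same way.

The vector $\vac\otimes v'_s\in M\otimes\pi^{[s]}$ is killed by $t^{ps}\g[[t]]$, which gives a map $V^{[s]}\to M\otimes\pi^{[s]}$. Composing with the constant term $\epsilon:M\to\kk$, we get a filtered linear map
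$$\HC:V^{[s]}\to\pi^{[s]}.$$
Its associated graded map is restriction to $\h^*[[u]]$.

\begin{lemma}\label{HC}
Let $\kappa\in\kk^\times$ and $z\in Z(\widehat U)$. Let $F\in S$ be the symbol of $zv_s$. Then $F|_{\h^*[[u]]}$ has zero derivative in the directions $\h^*u^m$ with $m\not\equiv-1\pmod p$.
\end{lemma}

\begin{proof}
For a smooth Heisenberg module $\Pi$, define an operator $\bar z$ on $\Pi$ by
$$\bar zy=(\epsilon\otimes1)\,z\,(\vac\otimes y).$$
It is natural in $\Pi$, so $\bar z$ is an element of the completed Heisenberg algebra. We have $\bar zv'_s=\HC(zv_s)$. We claim that $\bar z$ is central.

For $h\in\h$, the field $h(u)$ acts as $h^M(u)+b(h)(u)$, where $h^M(u)$ acts on $M$. The currents $e_\beta(u)$ with $\beta>0$ act only on $M$, and the corresponding vector fields form a frame on $N$. Therefore
$$h^M(u)=\sum_{\beta>0}:e_\beta(u)\,\phi_\beta(a^*(u)):$$
for some polynomials $\phi_\beta$. There is no correction term, since it would be a $1$-form of weight $0$.

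Put $M'=t^{-1}\n[t^{-1}]M$. The formula shows that each mode $h^M_n$ maps $M^{\n[[t]]}$ into $M'$. The operator $z$ preserves both $M^{\n[[t]]}\otimes\Pi$ and $M'\otimes\Pi$, while $\epsilon(M')=0$. Hence
$$0=(\epsilon\otimes1)[h_n,z](\vac\otimes y)=[b_n(h),\bar z]\,y,$$
which proves the claim.

Write $\bar z$ as a normally ordered series in the modes. The commutator with $b_n(h)$ acts on this series as $n\kappa$ times a partial derivative in the variables $b_{-n}$. So all partial derivatives in the variables $b_n$ with $p\nmid n$ vanish. The same then holds for the homogeneous component $F|_{\h^*[[u]]}$ of $\bar zv'_s$. Finally, $b_n$ corresponds to the coefficient of $u^{ps-n-1}$.
\end{proof}

We also need the action of the arc group on $Z_p$.

\begin{lemma}\label{pcenter}
The group $G[[t]]$ acts on the generators $\iota(x_n)\vac$, $n<0$, by affine transformations. Their linear parts are given by the Frobenius twist of the adjoint action. For $\exp(c\,e_{\alpha,n})$ and $x$ in the Chevalley basis, the only constant term occurs in the image of $\iota(e_{-\alpha,-n})\vac$, and it equals
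$$c^p\,n\,(e_\alpha,e_{-\alpha})(\kappa^p-\kappa).$$
In particular, for $\kappa\in\Fp$ the isomorphism $Z_p\to S^p$, $\iota(x_n)\vac\mapsto x_n^p$, is equivariant.
\end{lemma}

\begin{proof}
Extend $\iota$ to $\g((t))$ by $p$-semilinearity. By Jacobson's formula, $\iota(y)$ differs from $y^p-y^{[p]}$ by a scalar. An element $g$ sends $y$ to $\Ad_gy$ plus a scalar. So it sends $\iota(y)$ to $\iota(\Ad_gy)$ plus a scalar.

Comparing $T$-weights and conformal weights, we see that only the stated constant term can occur. It is the reduction of
$$\frac{c^p}{p!}\,e_{\alpha,n}^p\,e_{-\alpha,-n}^p\vac=c^p\prod_{r=0}^{p-1}\big(n(e_\alpha,e_{-\alpha})(\kappa-h^\vee)-r\big)\vac .$$
The last assertion follows because the root elements generate $G[[t]]$ topologically.
\end{proof}

Lastly we recall the Miura transformation of Drinfeld and Sokolov \cite{DS}. Let $R$ be the free differential $\Fp[\varepsilon]$-algebra on symbols $\nu(h)$, linear in $h\in\h_{\Fp}$. Let $R_i$ be its differential subalgebra generated by the $\nu(h)$ with $\alpha_i(h)=0$, together with
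$$\tfrac14\nu(h_i)^2+\tfrac12\varepsilon\,\nu(h_i)'.$$

\begin{lemma}\label{miura}
There are elements $\mathcal{M}_j\in\bigcap_iR_i$ such that $\mathcal{M}_j-P_j(\nu)$ is divisible by $\varepsilon$ and has degree less than $d_j$ in $\nu$ and its derivatives. They have weight $d_j$ if $\nu$ and the derivation have weight $1$.
\end{lemma}

\begin{proof}
Work in the Langlands dual Lie algebra, whose Cartan subalgebra is $\h^*$. Let $\check{\mathfrak b}\supset\check\n$ be its Borel subalgebra and nilradical, and put $\check f=\sum\check f_i$. For our $p$, the map $\operatorname{ad}\check f:\check\n\to\check{\mathfrak b}$ is injective. If $\mathfrak v$ is a graded complement to its image, then $\check f+\mathfrak v$ maps isomorphically to $\h^*/W$ \cite{R}.

By induction on the principal grading, every element of $\varepsilon\partial+\check f+\check{\mathfrak b}(R)$ is $\check N(R)$-gauge equivalent to a unique element $\varepsilon\partial+\check f+v$ with $v\in\mathfrak v(R)$. Apply this to $\varepsilon\partial+\check f+\nu$, and let $\mathcal{M}_j$ be the value of $P_j$ at the image of $\check f+v$ in $\h^*/W$. The construction is homogeneous and involves the derivation only through $\varepsilon\partial$. This gives the assertions on divisibility, degree and weight.

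The gauge transformation $\exp(-\tfrac12\nu(h_i)\check e_i)$ takes $\varepsilon\partial+\check f+\nu$ to
$$\varepsilon\partial+\check f+\big(\nu-\tfrac12\nu(h_i)\alpha_i\big)+\big(\tfrac14\nu(h_i)^2+\tfrac12\varepsilon\,\nu(h_i)'\big)\check e_i .$$
This operator has coefficients in $R_i$, so $\mathcal{M}_j\in R_i$.
\end{proof}

\section{The proof of Theorem \ref{center}}

We start with the normality argument of \cite{T}, in the form needed here.

\begin{lemma}\label{normal}
Let $A$ be a polynomial algebra over $\kk$ in finitely many variables. Suppose that the differentials of $q_1,\dots,q_m\in A$ are independent outside a subset of codimension $\geq2$. Then $B=A^p[q_1,\dots,q_m]$ is free over $A^p$ on the monomials in the $q_i$ with exponents less than $p$. It contains every $F\in A$ such that $dF$ generically lies in the span of the $dq_i$.
\end{lemma}

\begin{proof}
In the field $K=\Frac A$, $p$-independence is equivalent to linear independence of differentials. This gives the basis, and shows that $F\in K^p(q_1,\dots,q_m)=\Frac B$. It also gives
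$$B\cong A^p[y_1,\dots,y_m]/(y_i^p-q_i^p).$$
So $B$ is a complete intersection. It is regular in codimension $1$ by the Jacobian criterion, hence normal. Since $F^p\in B$, we get $F\in B$.
\end{proof}

\begin{prop}\label{codim2}
For every $m\geq1$, the functions $q_{j,n}$ with $n<m$ have independent differentials outside a subset of codimension $\geq2$ in $\g^*[u]/(u^{pm})$. At a regular arc in $\h^*[[u]]$, the common kernel of these differentials is spanned by the tangent space to the orbit and the subspaces $\h^*u^r$ with $r\not\equiv-1\pmod p$.
\end{prop}

\begin{proof}
Use $h_1,\dots,h_\ell$ as coordinates on $\h^*$. Since $h_i^{[p]}=h_i$, on $\h^*$ we have
\begin{equation}\label{Q}
Q_j=\sum_i\Big(\frac{\partial P_j}{\partial h_i}\Big)^ph_i,\qquad dQ_j=\sum_i\Big(\frac{\partial P_j}{\partial h_i}\Big)^pdh_i .
\end{equation}
Along a regular arc, the matrix $\big((\partial P_j/\partial h_i)^p\big)$ is invertible over $\kk[[u^p]]$. The $q_{j,n}$ are invariant, so the second assertion follows from \eqref{tangent}.

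Write $(Q_1,\dots,Q_\ell)=\Phi\circ P$ with $\Phi:\mathbb{A}^\ell\to\mathbb{A}^\ell$. Let $\delta=\Delta^2$ be the discriminant, a reduced polynomial on $\mathbb{A}^\ell=\h^*/W$. By \eqref{Q}, the Jacobian of $\Phi$ is a nonzero multiple of
$$\Delta^p/\Delta=\delta^{(p-1)/2}.$$

Consider the truncated arcs $\xi(u)$ such that $P$ is smooth at $\xi(0)$ and $\delta(P(\xi(u)))$ is not divisible by $u^2$. Their complement has codimension $\geq2$, because $\delta$ is reduced. At such an arc the map induced by $P$ on truncated arcs is smooth, and $\det d\Phi$ vanishes to order at most $(p-1)/2$. So the image of the differential of $\xi(u)\mapsto\Phi(P(\xi(u)))$ contains all multiples of $u^{p-1}$. It therefore maps onto the space of coefficients of $u^{p-1},u^{2p-1},\dots,u^{pm-1}$.
\end{proof}

Put $B=S^p[q_{j,n}]$. By the last two results, $B$ is free over $S^p$ on the monomials in the $q_{j,n}$ with exponents less than $p$.

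\begin{prop}\label{upper}
If $\kappa\in\kk^\times$, then $\Gr Z^{[s]}\subset B$ for all $s\geq0$. In particular, $\Gr Z\subset B$.
\end{prop}

\begin{proof}
Let $F$ be the symbol of $zv_s$, where $z\in Z(\widehat U)$. It is a function on $\g^*[u]/(u^{pm})$ for some $m$, and it is invariant under the Lie algebra $\g[[t]]$. By Lemma \ref{HC} and Proposition \ref{codim2}, $dF$ lies in the span of the $dq_{j,n}$, $n<m$, at every regular arc in $\h^*[[u]]$.

The same holds for every $G[[t]]$-conjugate of $F$, since the conjugates of $z$ are central. Thus $dF$ lies in that span on a dense set of arcs. Lemma \ref{normal} gives $F\in B$.

Finally $Z=Z^{[0]}$, because a vector $v\in Z$ equals $v_{(-1)}\vac$ and its modes are central in $\widehat U$.
\end{proof}

It remains to construct central elements. For this we let $\kappa$ be a variable and put $\tau=\kappa^{p-1}$. For $h\in\h_{\Fp}$ and $n\geq1$, define central vectors of $\pi$ by
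$$\lambda_n(h)=b_{-n}(h)^p-b_{-pn}(h),\qquad \nu_n(h)=b_{-n}(h)^p-\tau\,b_{-pn}(h).$$
Let $c_j\in Z_p$ be obtained from $P_j$ by substituting $\iota(x_{-1})\vac$ for each element $x$ of the Chevalley basis.

\begin{lemma}\label{rankone}
Let $\g=\mathfrak{sl}_2$, with $P_1=\tfrac14h^2+ef$ and
$$\Omega=\big(\tfrac14h_{-1}^2+e_{-1}f_{-1}-\tfrac12h_{-2}\big)\vac .$$
Then
$$w\big((1-\tau)(\Omega_{(-1)})^p\vac+\tau c_1\big)=\tfrac14\nu_1(h)^2+\tfrac12(\tau-1)\nu_2(h).$$
\end{lemma}

\begin{proof}
We omit $h$ from the notation for $b,\lambda,\nu$. The map $w$ is given by
$$e\mapsto a,\qquad h\mapsto-2:a^*a:+\,b,\qquad f\mapsto-:a^{*2}a:+\,(\kappa-2)\partial a^*+a^*b .$$

We first find $w(c_1)$; compare \cite{AW}. Put $\beta=a_{-1}^p$, $\gamma_0=(a_0^*)^p$ and $\gamma_1=(a^*_{-1})^p$. On setting all the variables $a^*_{-n}$ to zero, the images of $\iota(e_{-1})\vac$, $\iota(h_{-1})\vac$ and $\iota(f_{-1})\vac$ become $\beta$, $\lambda_1$ and $0$, for reasons of weight. The operator $\exp(c\,e_n)$ adds $c$ to $a^*_{-n}$. So Lemma \ref{pcenter} determines the three images completely. They are
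$$\beta,\qquad\lambda_1-2\gamma_0\beta,\qquad\gamma_0\lambda_1-\gamma_0^2\beta+(\kappa^p-\kappa)\gamma_1 .$$
Hence
\begin{equation}\label{c1}
w(c_1)=\tfrac14\lambda_1^2+(\kappa^p-\kappa)\beta\gamma_1 .
\end{equation}

Next, direct substitution gives
$$w(\Omega)=\rho:=\tfrac14b_{-1}^2-\tfrac12b_{-2}+\kappa\,a_{-1}a^*_{-1}.$$
The mode $\Omega_{(-1)}$ acts on the polynomial ring $M\otimes\pi$ as $\rho+\kappa\theta$. Here $\rho$ acts by multiplication, and $\theta$ is the derivation with
$$\theta b_{-n}=n\,b_{-n-2},\qquad\theta a_{-n}=n\,a_{-n-2},\qquad\theta a^*_{-n}=(n+2)\,a^*_{-n-2}.$$
By Jacobson's formula, $(\rho+\kappa\theta)^p\cdot1=\rho^p+\tau\,\theta^{p-1}\rho$.

Both $\theta^rb_{-1}$ and $\theta^ra_{-1}$ vanish for $r>(p-1)/2$, and $\theta^ra^*_{-1}$ vanishes for $r\geq(p-1)/2$. The Leibniz rule and Wilson's theorem now give
\begin{gather*}
\theta^{p-1}(b_{-1}^2)=(-1)^{(p-1)/2}\big((p-2)!!\big)^2b_{-p}^2=-b_{-p}^2,\\
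\theta^{p-1}b_{-2}=-b_{-2p},\qquad\theta^{p-1}(a_{-1}a^*_{-1})=0 .
\end{gather*}
Therefore
\begin{equation}\label{Om}
w\big((\Omega_{(-1)})^p\vac\big)=\tfrac14\big(b_{-1}^{2p}-\tau b_{-p}^2\big)-\tfrac12\nu_2+\kappa^p\beta\gamma_1 .
\end{equation}
Add $\tau$ times \eqref{c1} to $(1-\tau)$ times \eqref{Om}. The terms with $\beta\gamma_1$ cancel, and the remaining terms give the stated expression.
\end{proof}

We return to general $\g$. On the algebra generated by the $\nu_n(h)$, the operators $\partial^{(r)}$ with $0<r<p$ vanish. So $\partial^{(p)}$ is a derivation of this algebra, and $\partial^{(p)}\nu_n=n\,\nu_{n+1}$. Let $\mathcal{M}_j(\nu)\in\pi$ be the result of substituting $\nu_1$ for $\nu$, $\partial^{(p)}$ for the derivation, and $\tau-1$ for $\varepsilon$ in Lemma \ref{miura}.

\begin{prop}\label{mj}
There are vectors $m_j\in V$ with $w(m_j)=\mathcal{M}_j(\nu)$. All the vectors $\partial^{(n)}m_j$ lie in $Z_{\HC}$.
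\end{prop}

\begin{proof}
The algebra $V(\lv_i)$ is the tensor product of the Heisenberg algebra of $\ker\alpha_i$ and the affine vertex algebra of $\mathfrak{sl}_2$ with parameter $(e_i,f_i)\kappa$. Since $(e_i,f_i)\in\Fp^\times$, the $(p-1)$-st power of this parameter is $\tau$ for every $i$.

By Lemma \ref{rankone}, the images of the generators of $R_i$ lie in $M_i\otimes V(\lv_i)$. This vertex subalgebra is stable under $\partial^{(p)}$, so it contains $\mathcal{M}_j(\nu)$. Lemma \ref{intersection} now provides $m_j$.

The vector $w(\partial^{(n)}m_j)$ lies in $\pi$, so $\partial^{(n)}m_j$ is fixed by $N[[t]]$ and $T$. A vector of a rational $G$-module that is fixed by a Borel subgroup is fixed by $G$. The conjugates of $N[[t]]$ under $G$ generate $G[[t]]$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{center}]
Keep $\kappa$ variable and put $y_j=c_j-m_j$. This is a central vector of conformal weight $pd_j$.

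We first compute $\HC(y_j)$. Any monomial of $P_j$ that is not in $\Sym(\h)$ contains some $e_\alpha$ with $\alpha>0$. The operators $\iota(e_{\alpha,-1})=e_{\alpha,-1}^p$ and $\iota(h_{i,-1})-\lambda_1(h_i)$ act only on $M$ and raise conformal weight. So $\epsilon$ kills their images, and $\HC(c_j)=P_j(\lambda_1)$. Thus
\begin{equation}\label{HCy}
\HC(y_j)=P_j(\lambda_1)-\mathcal{M}_j(\nu).
\end{equation}
By Taylor's formula and Lemma \ref{miura}, up to terms of degree at most $p(d_j-1)$ this equals
$$(\tau-1)\sum_i\Big(\frac{\partial P_j}{\partial h_i}(b_{-1})\Big)^p\,b_{-p}(h_i).$$
By \eqref{Q}, the last expression is the restriction of $(\tau-1)q_{j,0}$ to $\h^*[[u]]$. In particular $y_j$ has degree at least $D_j$.

For $g\in G[[t]]$, the vector $gy_j-y_j=gc_j-c_j$ has degree at most $p(d_j-1)<D_j$, by Lemma \ref{pcenter}. So the symbol of $y_j$ is invariant, and is determined by its restriction to $\h^*[[u]]$. We conclude that $y_j$ has degree $D_j$ and symbol $(\tau-1)q_{j,0}$.

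Now specialize $\kappa$ to an element of $\Fp^\times$. Then $y_j$ becomes invariant, by Lemma \ref{pcenter}. The right side of \eqref{HCy} vanishes, because $\tau=1$. The map $\HC$ is injective on invariants, since restriction is injective on their symbols. Hence $y_j$ specializes to zero. As $V$ is free over $\kk[\kappa]$, we may define
$$z_j=\frac{c_j-m_j}{\kappa^{p-1}-1}\in V .$$
This vector is central and has symbol $q_{j,0}$. By Lucas' theorem, $\partial^{(pn)}z_j$ has symbol $\binom{pn+p-1}{p-1}q_{j,n}=q_{j,n}$.

From now on let $\kappa\in\kk^\times$. We have $\Gr Z_p=S^p$, so $\Gr Z\supset B$. Proposition \ref{upper} gives $\Gr Z=B$. Lifting the basis of $B$ over $S^p$, we obtain the stated basis of $Z$ over $Z_p$.

Suppose that $\kappa\notin\Fp$. The algebra $Z_p$ is stable under translation \cite{AW}. So $\partial^{(pn)}m_j$ is congruent modulo $Z_p$ to a nonzero multiple of $\partial^{(pn)}z_j$. It follows that the monomials in the $\partial^{(pn)}m_j$ with exponents less than $p$ also form a $Z_p$-basis of $Z$. These monomials are invariant. Hence an element of $Z$ is invariant exactly when all of its coefficients are. So the same monomials form a basis of $Z_{\HC}$ over $Z_p\cap Z_{\HC}$, which proves (a).

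Finally, suppose that $\kappa\in\Fp^\times$, and let $v\in Z_{\HC}$ have symbol $F$. The $N[[t]]$-invariants in $\Gr M$ are the functions on $\n^*[[u]]$, and those of $T$-weight zero are constant. Therefore $w(v)\in\pi$.

The algebra $\pi$ is the polynomial ring in all the $\nu_n(h_i)$ and the $b_{-n}(h_i)$ with $p\nmid n$. By Cartier's criterion, the series $f'/f$ with $f\in\kk[[u]]^\times$ are exactly the series $\sum_{n\geq1}r_nu^{n-1}$ with $r_{pn}=r_n^p$. So by Proposition \ref{wak}, $T[[t]]$ fixes the first set of variables and translates the second set arbitrarily. Thus $w(v)$ is a polynomial in the $\nu_n(h_i)$, and $F|_{\h^*[[u]]}$ is a $p$-th power.

By \eqref{tangent} and invariance, $dF=0$, that is, $F\in S^p$. Lemma \ref{pcenter} lifts $F$ to an invariant element of $Z_p$. Subtracting it from $v$ and using induction on the degree, we get $v\in Z_p$. This proves (b).
\end{proof}

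\section{Application to the completed enveloping algebra}

The upper bound for $Z^{[s]}$ is contained in Proposition \ref{upper}. To match it, we determine how the modes of $z_j$ act on $v_s$.

\begin{lemma}\label{modes}
The vector $z_{j,n}v_s$ is zero for $n<-sD_j$. For $n\geq-sD_j$ it has symbol $q_{j,\,n+sD_j}$.
\end{lemma}

\begin{proof}
For $s=0$ this is part of Theorem \ref{center}, so let $s\geq1$.

The vector $z_j$ is a combination of monomials of length $r\leq D_j$ and conformal weight $pd_j$. The field of such a monomial is a sum of products of $r$ modes, with the nonnegative modes on the right. Since $t^{ps}\g[[t]]$ is an ideal of $\g[[t]]$, a product kills $v_s$ if one of its modes has index $\geq ps$. So $Y(z_j,u)v_s$ has a pole of order at most
$$D_j(ps-1)+pd_j=psD_j+p-1 .$$
This gives the first assertion.

The coefficients of $Y(z_j,u)v_s$ have degree at most $D_j$. Since $z_j$ has symbol $q_{j,0}$, the image of this series in degree $D_j$ is
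$$\partial_u^{(p-1)}Q_j\big(u^{-ps}\xi(u)\big)=u^{-psD_j}\sum_{m\geq0}q_{j,m}u^{pm}.$$
This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{env}]
For $z,z'\in Z(\widehat U)$, the symbol of $zz'v_s$ is the product of the symbols of $zv_s$ and $z'v_s$. The vector $\iota(x_n)v_s$ is zero for $n\geq ps$, and has symbol $x_n^p$ for $n<ps$. So the $\iota(x_n)$ generate a polynomial subalgebra of $Z^{[s]}$ with associated graded algebra $S^p$.

Lemma \ref{modes} now gives $\Gr Z^{[s]}\supset B$, and Proposition \ref{upper} gives equality. The basis of $B$ over $S^p$ lifts to the stated basis of $Z^{[s]}$. In particular, the subalgebra generated by the $\iota(x_n)$ and the $z_{j,n}$ maps onto every $Z^{[s]}$. It is therefore dense in $Z(\widehat U)$.
\end{proof}

\end{document}
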